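# The finite-size entropy of an arbitrary interacting quantum impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the impurity entropy $S(T,L)$ depends on the size $L$ of the Fermi sea for any finite interacting impurity hybridized with $N$ wide-band Majorana channels. No solvability is assumed. For all $T$ and $L$ the finite-size correction to the free energy has a definite sign, and it is largest for the free Majorana levels of the Emery–Kivelson type. For $T\ge T_L=v_F/L$ we express $S(T,L)-S(T,\infty)$ through the scattering amplitude of the infinite system at the first Matsubara frequency. The error is of order $e^{-4\pi T/T_L}$, up to a polynomial factor, and its bound is independent of all couplings. The residual entropy $\ln g$ is therefore reached along every path with $T\to0$ and $T/T_L\to\infty$. If $g$ is not an integer, the second condition cannot be dropped.

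## I. Introduction

The two-channel Kondo impurity retains the entropy $\frac12\ln2$ at zero temperature [1,2], although $\sqrt2$ cannot be the degeneracy of a level. The explanation is that the limits $T\to0$ and $L\to\infty$ do not commute [3]. Rozhkov [4] exhibited this on the Emery–Kivelson line [2], where the model reduces to one free Majorana level. There
$$
\lim_{L\to\infty}\lim_{T\to0}S=\ln2,\qquad \lim_{T\to0}\lim_{L\to\infty}S=\tfrac12\ln2, \tag{1}
$$
and his numerical solution shows a cross-over at $T\sim T_L=v_F/L$.

Other exact results on finite size also concern special models. Chatterjee [5] found the partition function of the closely related boundary Ising model. Von Delft, Zaránd and Fabrizio [6] obtained the electronic spectrum on the Emery–Kivelson line. Conformal field theory describes the fixed points [3].

Two general results are closest to ours. Bajnok, Palla and Takács [7] derived a formula of Lüscher's type [8] for the leading size dependence of the ground-state energy on a strip. It is asymptotic at fixed couplings. Kusuki [9] recently bounded the boundary entropy of a bosonic conformal theory from below and proved exponential convergence for a long strip with identical ends. That argument does not determine the correction itself.

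Here we treat an arbitrary interacting impurity with a $d$-dimensional Hilbert space, coupled to $N$ Majorana channels with level widths $\Gamma_a$. We put $v_F=1$ and write
$$
\beta=1/T,\qquad \omega_n=(2n+1)\pi T,\qquad \tau=T/T_L=LT .
$$
Our first result is that the impurity free energy obeys, for all $T$ and $L$,
$$
0\le F_L-F_\infty\le T\sum_{a=1}^N\sum_{n\ge0}\ln\frac{\omega_n+\Gamma_a}{\omega_n+\Gamma_a\tanh\omega_nL}\le NT\sum_{n\ge0}\ln\coth\omega_nL . \tag{2}
$$
The first of the two upper bounds is the exact value for free Majorana levels.

Our main result is that, for $\tau\ge1$,
$$
S(T,L)=S(T,\infty)+\Big[(2\pi\tau-1)\mathcal A-T\frac{d\mathcal A}{dT}\Big]e^{-2\pi\tau}+r, \tag{3}
$$
$$
|r|\le C\,\tau(\tau+\ln d)\,e^{-4\pi\tau},\qquad 0\le\mathcal A\le2N,\qquad \Big|T\frac{d\mathcal A}{dT}\Big|\le C(1+\ln d). \tag{4}
$$
Here $\mathcal A(T)=\sum_a(1-\sigma_a)$, and $\sigma_a$ is the elastic one-particle scattering amplitude of the infinite system at energy $i\pi T$. Throughout, $C$ denotes constants that depend **only on $N$**. The estimates thus hold at strong coupling, at non-Fermi-liquid and quantum critical points, and in scaling limits of the couplings.

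Section II defines the model and bounds its Green's function. In Section III we prove (2) and study the infinite system. In Section IV we prove (3) and (4) and return to the order of limits. Section V summarizes.

## II. Spectrum of an interacting impurity in a box

The impurity consists of a spin of any size and finitely many fermionic orbitals. We describe the orbitals by Majorana operators with $\{\gamma_a,\gamma_b\}=\delta_{ab}$. The first $N$ of them are coupled to chiral Majorana fields on the antiperiodic ring $-L<x<L$. The hamiltonian is $H=H_0+V$, with
$$
H_0=\sum_{a=1}^N\Big[\sum_{k>0}k\,c^\dagger_{ak}c_{ak}+i\sqrt{\frac{\Gamma_a}{L}}\;\gamma_a\!\!\sum_{0<k<\Lambda}\!(c_{ak}+c^\dagger_{ak})+\frac{\Gamma_a}{2\pi}\ln\Lambda\Big] \tag{5}
$$
and $k=\pi(j+\frac12)/L$. We take $\Lambda\to\infty$, and we put $\Gamma_a=0$ for $a>N$. The interaction $V$ is **any** hermitian operator of the impurity that is even in the $\gamma$'s.

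The model of [4] has $N=1$, $d=2$ and $V=0$. Multi-orbital Anderson models are also of this form. So is the two-channel Kondo model with any exchange constants, if the spin is coupled to four local electron orbitals whose width serves as the cutoff. In that case $N=8$ and $d=32$.

With $Z={\rm Tr}\,e^{-\beta H}$ and $Z_{\rm ring}=\prod_{k>0}(1+e^{-\beta k})^N$ we define
$$
\zeta_L=Z/Z_{\rm ring},\qquad F_L=-T\ln\zeta_L,\qquad S(T,L)=-\partial_TF_L .
$$

Consider first $V=0$. Write $H_0$, up to a constant, as $\frac i2\sum h_{ij}\gamma_i\gamma_j$, where the sum includes the Majorana modes of the ring and $h$ is real and antisymmetric. Eliminating the ring modes gives
$$
x_a(\omega)\equiv(\omega-h)^{-1}_{aa}=\frac1{\omega+\Delta_a(\omega)},\qquad 
\Delta_a=\frac{2\Gamma_a}{L}\sum_{0<k<\Lambda}\frac{\omega}{\omega^2+k^2}\;\longrightarrow\;\Gamma_a\tanh\omega L . \tag{6}
$$
The normal frequencies therefore solve $\epsilon+\Gamma_a\tan\epsilon L=0$, as in [4]. There is one zero mode, and one positive root between any two consecutive values of $k$.

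The determinant formula for a quadratic hamiltonian gives $\zeta^0_L\propto d\prod_{a,n}(1+\Delta_a(\omega_n)/\omega_n)$. In the limit $\Lambda\to\infty$ this becomes
$$
\zeta^0_L=d\,\lim_{\Omega\to\infty}\prod_{a=1}^N\Omega^{-\beta\Gamma_a/2\pi}\prod_{0<\omega_n<\Omega}\Big(1+\frac{\Gamma_a\tanh\omega_nL}{\omega_n}\Big). \tag{7}
$$
To see this, note that only the part of the logarithm linear in $\Delta_a$ diverges. That part is a double sum of $(\omega_n^2+k^2)^{-1}$. Cutting it off in $k$ or in $\omega_n$ gives results that differ by two Riemann sums. These tend to the same integral, by the symmetry $\omega\leftrightarrow k$, and cancel.

After the limit, each $\gamma_a$ is a normalized linear combination of the normal modes of $H_0$. Hence $V$ is a bounded perturbation, and at finite $L$ the operator $H$ has discrete levels $E_m$ and a finite partition function.

To include $V$ we write $\zeta_L=\zeta_L^0W$, with
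$$
W=\sum_{p\ge0}\frac{(-1)^p}{p!}\int_{[0,\beta]^p}d^ps\,\langle\mathsf T\,V(s_1)\cdots V(s_p)\rangle_0 . \tag{8}
$$
In any Gibbs state, Hölder's inequality for traces gives
$$
|\langle\mathsf T\,B_1(s_1)\cdots B_p(s_p)\rangle|\le\|B_1\|\cdots\|B_p\| . \tag{9}
$$
The $p$th term of (8) is thus at most $(\beta\|V\|)^p/p!$. Also $|\ln W|\le\beta\|V\|$.

By Wick's theorem, each term is an integral of spin traces multiplied by products of the propagators
$$
D_a(s)=2T\sum_{n\ge0}x_{an}\sin\omega_ns,\qquad x_{an}=x_a(\omega_n). \tag{10}
$$
Since $|D_a|\le\frac12$ and $0<x_{an}\le1/\omega_n$, the propagators converge boundedly in $L^2$, first as $\Lambda\to\infty$ and then as $L\to\infty$. Both limits of (8) therefore exist and may be taken term by term. The same is true when further impurity operators are inserted. This defines $\zeta_\infty$, $F_\infty$ and the correlation functions of the infinite system.

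We now bound the Green's function in each eigenstate $|m\rangle$ of $H$. For $\omega>0$ let
$$
G^m_a(\omega)=\int_0^\infty\! dt\,e^{-\omega t}\langle m|\{\gamma_a(t),\gamma_a\}|m\rangle=\sum_l\frac{2\omega\,|\langle l|\gamma_a|m\rangle|^2}{\omega^2+(E_l-E_m)^2}\ge0 . \tag{11}
$$
Let $\Pi^m_a(\omega)\ge0$ be the same expression with $\gamma_a$ replaced by $Y_a=i[V,\gamma_a]$. The operator $Y_a$ is hermitian and odd, and it does not contain $\gamma_a$.

Let $\gamma^0_a(t)$ evolve with $H_0$, and put $u(t)=\{\gamma_a^0(t),\gamma_a\}$. This is an even scalar function with Laplace transform $x_a(\omega)$. The operator $\gamma_a^0(t)-u(t)\gamma_a$ anticommutes with all Majorana operators of the impurity. Consequently
$$
i[V,\gamma_a^0(t)]=u(t)Y_a,\qquad \{Y_a,\gamma^0_a(t)\}=0 .
$$
Duhamel's formula reads
$$
\gamma_a(t)=\gamma^0_a(t)+\int_0^tdt'\,u(t-t')Y_a(t').
$$
Use it once in (11), and once more in $\langle\{Y_a(t),\gamma_a\}\rangle=\langle\{Y_a,\gamma_a(-t)\}\rangle$. The Laplace transform then gives
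$$
G^m_a=x_a-x_a^2\,\Pi^m_a,\qquad\text{and so}\qquad 0\le G_a^m\le x_a . \tag{12}
$$
This is the familiar sign of the self-energy [10], taken state by state. Thermal averages will be written without the index $m$.

## III. Free energy of the interacting impurity

The length enters $W$ only through the coefficients $x_{an}$ in (10), so we differentiate with respect to them. We have $V=i\gamma_aY_a+V'$, where $V'$ does not contain $\gamma_a$. Removing one line $D_a$ from a Wick contraction turns the vertices at its two ends into $Y_a$. Hence
$$
\frac{\partial\ln W}{\partial x_{an}}=\int_0^\beta ds\,\sin(\omega_ns)\,\langle Y_a(s)Y_a\rangle=\Pi_a(\omega_n). \tag{13}
$$
The second equality follows by inserting eigenstates. Termwise differentiation in $L$ is allowed, because $\partial_Lx_{an}$ decays exponentially in $n$ and (9) bounds the differentiated series.

Now $\partial_Lx_a=-x_a^2\,\partial_L\Delta_a$, while (7) gives $\partial_L\ln\zeta_L^0=\sum x_{an}\,\partial_L\Delta_a(\omega_n)$. Adding the two contributions and using (12), we obtain the exact relation
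$$
\partial_L\ln\zeta_L=\sum_{a=1}^N\sum_{n\ge0}\frac{\omega_n\,y_{an}}{\cosh^2\omega_nL},\qquad y_{an}=\Gamma_aG_a(\omega_n), \tag{14}
$$
where
$$
0\le y_{an}\le\frac{\Gamma_a}{\omega_n+\Gamma_a\tanh\omega_nL}\le\coth\omega_nL . \tag{15}
$$
Integration from $L$ to $\infty$ proves (2), and shows that $F_L$ is nonincreasing in $L$.

All three bounds in (2) are sharp. The first upper bound is attained at $V=0$, the second is approached if also $\Gamma_a\to\infty$, and the lower bound is approached as $\Gamma_a\to0$. For linear mirrors, a comparable bound on the Casimir force is known to follow from passivity [11].

The last bound in (2) does not depend on the size of the impurity. We use this fact to control the infinite system. Take $\nu$ copies of the impurity, couple all of them to the same $N$ channels as in (5), and choose
$$
V^{(\nu)}=\sum_{j=1}^\nu V^j+i\sum_{a=1}^N\Gamma_a\sum_{j<j'}\gamma_a^j\gamma_a^{j'} . \tag{16}
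$$
This is the cascade coupling of Gardiner and Carmichael [12]. The composite is again an impurity of our class with the same $N$. Its contact operators are $\nu^{-1/2}\sum_j\gamma_a^j$, and its widths are $\nu\Gamma_a$.

We claim that
$$
\zeta^{(\nu)}_\infty=(\zeta_\infty)^\nu, \tag{17}
$$
as expected from the picture of an impurity as a loop operator [13]. To prove it, move the second term of (16) into $H_0$ and expand in $\sum_jV^j$. The propagator in channel $a$ at frequency $\omega$ is $iM^{-1}$, where
$$
M_{jj'}=\omega\,\delta_{jj'}+\Gamma_a\tanh\omega L+\Gamma_a\,{\rm sgn}(j-j') .
$$
Since $\|M^{-1}\|\le1/|\omega|$, the limits may again be taken term by term.

At $L=\infty$ the matrix $M$ is lower triangular for $\omega>0$ and upper triangular for $\omega<0$. Its diagonal entries are $\omega+\Gamma_a\,{\rm sgn}\,\omega$. The determinants therefore give $(\zeta^0_\infty)^\nu$, and the propagator within each copy is that of a single impurity. The propagator between copies $j\ne j'$ contains only frequencies with $\omega(j-j')>0$.

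In any Wick contraction, shift all times of copy $j$ by $js_0$. The integrand is $\beta$-periodic in each time, so the integral is unchanged. The spin traces and the lines within one copy do not depend on $s_0$. Each line between different copies is a bounded function of $s_0$ with Fourier frequencies of one strict sign, the same for all such lines. A product of these functions averages to zero over $0\le s_0\le2\beta$. Only contractions within single copies survive, and (17) follows.

Now fix $L$ and apply (2) to the composite impurity. Together with (17) it gives
$$
F_\infty(T)=\lim_{\nu\to\infty}\frac1\nu\big(-T\ln Z^{(\nu)}\big).
$$
Each $-T\ln Z^{(\nu)}$ is the free energy of a closed quantum system, so it is concave and nonincreasing in $T$. The same is then true of $F_\infty$. As $T\to\infty$ we have $W\to1$ and $\zeta^0_\infty\to d$, so $F_\infty/T\to-\ln d$. By concavity, all slopes of $F_\infty$ lie in $[-\ln d,0]$. In Section IV we show that $F_\infty$ is differentiable, and these statements then read
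$$
0\le S(T,\infty)\le\ln d,\qquad S(T,\infty)\ \text{is nondecreasing in }T. \tag{18}
$$
The monotonicity is the $g$-theorem of Friedan and Konechny [14], obtained here by a different route. It shows that the decrease of $S$ with temperature seen in [4] can occur only at finite size. In particular, $\ln g=\lim_{T\to0}S(T,\infty)$ exists.

Equation (2) also restricts the region $T<T_L$. Letting $T\to0$, and using $\int_0^\infty\ln\coth x\,dx=\pi^2/8$, we find for the ground-state energy
$$
0\le E_0(L)-F_\infty(0)\le\frac{\pi N}{16L}. \tag{19}
$$
Thus no interacting impurity has a larger finite-size energy than a phase shift $\pi/2$ in every channel. Combining (19) with $\zeta_L\le\zeta_\infty\le d\,e^{-\beta F_\infty(0)}$ gives
$$
\sum_me^{-\beta(E_m-E_0)}\le d\;e^{\pi N\beta/16L}\,Z_{\rm ring}. \tag{20}
$$
The choice $\pi\beta/L=4$ shows that the ground-state degeneracy never exceeds $d\,e^{0.38N}$.

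## IV. Entropy of the interacting impurity

To obtain the entropy we must differentiate (14) with respect to temperature without losing uniformity in the couplings. We first control the dependence of $y_{an}$ on $L$, and then its dependence on $\beta$. Put $q=e^{-2\pi\tau}$.

The dependence on $L$ rests on the inequality
$$
\Big|x_{a0}\,x_{bn}\frac{\partial^2W}{\partial x_{a0}\,\partial x_{bn}}\Big|\le\frac52\,\beta^2\omega_0\omega_n\,W . \tag{21}
$$
To prove it, fix $a$ and $\omega=\omega_n$. Let $e_a$ be the one-particle vector of $\gamma_a$. The real vectors $(\pm\omega-h)^{-1}e_a$ have squared length $(\omega^2-h^2)^{-1}_{aa}=x_{an}/\omega$. Let $\xi_\pm$ be the Majorana operators along them, normalized to $\|\xi_\pm\|=2^{-1/2}$, and define
$$
X_\pm=\int_0^\beta ds\,e^{\pm i\omega s}\xi_\pm(s).
$$
The free contraction of $X_\pm$ with $\gamma_a(s)$ equals $i(x_{an}/\omega)^{1/2}e^{\pm i\omega s}$. Contracting $X_+X_-$ with $\gamma_a(s)\gamma_a(s')$ in both ways therefore gives $(2x_{an}/\omega)\sin\omega(s-s')$, up to a constant phase.

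Compare this with (10). Acting on (8) with $x_{an}\partial/\partial x_{an}$ is the same, up to a phase, as inserting $\omega TX_+X_-$ and contracting both factors with vertices. The left side of (21) is likewise $\omega_0\omega_nT^2$ times the insertion of four operators $X$, with their mutual free contractions subtracted. The subtraction produces $1+6+3$ terms. By (9), applied to $H$ and to $H_0$, each term is at most $(\beta^4/4)W$. This proves (21).

Let $\theta_{an}=x_{an}\,\partial\ln W/\partial x_{an}$. By (12) and (13),
$$
0\le\theta_{an}\le1,\qquad y_{an}=\Gamma_ax_{an}(1-\theta_{an}).
$$
The chain rule gives
$$
\partial_L\theta_{a0}=\sum_{b,n}(\partial_L\ln x_{bn})\Big[\theta_{a0}(\delta_{ab}\delta_{n0}-\theta_{bn})+\frac{x_{a0}x_{bn}}{W}\frac{\partial^2W}{\partial x_{a0}\,\partial x_{bn}}\Big].
$$
The bracket is at most $1+\frac52\pi^2(2n+1)$ in modulus. Moreover $|\partial_L\ln x_{bn}|\le2\omega_n/\sinh2\omega_nL$ and $\Gamma_ax_{a0}\le\coth\pi\tau$. Hence $|\partial_Ly_{a0}|\le CTq$ for $\tau\ge\frac12$, and integration gives
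$$
|y_{a0}(L')-y_{a0}(L)|\le Cq\qquad (L\le L'\le\infty,\ \ \tau\ge\tfrac12). \tag{22}
$$

For the dependence on $\beta$ we pass to complex temperature. Let $\tau\ge1$ and $p_m=e^{-\beta E_m}/Z$. Then
$$
2\ln\sum_m\sqrt{p_m}=2\ln Z(\beta/2)-\ln Z(\beta)\le K_L\equiv\ln d+2N\tau . \tag{23}
$$
To check this, write $Z=\zeta_\infty\,(\zeta_L/\zeta_\infty)\,Z_{\rm ring}$ and bound the three contributions.

- The first is $[F_\infty(T)-F_\infty(2T)]/T\le\ln d$, by the bound on the slopes of $F_\infty$.
- The second is at most $N\sum_n\ln\coth\omega_nL<0.01N$, by (2).
- The third is at most $2\ln Z_{\rm ring}(\beta/2)\le\pi N\tau/3$, since the midpoint sum of a convex function does not exceed its integral.

Put $\rho=1/(3K_L)\le\frac16$. Hölder's inequality and (23) give
$$
\sum_mp_m^{1-\rho}\le\Big(\sum_m\sqrt{p_m}\Big)^{2\rho}\le e^{1/3}<1.4 .
$$
For complex $|z|\le\rho$ we have $|p^z-1|\le p^{-\rho}-1$. Hence $\sum_m|p_m^{1+z}|<1.4$ and $|\sum_mp_m^{1+z}|>0.6$.

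At inverse temperature $\beta(1+z)$,
$$
y_{an}=\frac{\sum_mp_m^{1+z}\;\Gamma_aG^m_a\big(\omega_n/(1+z)\big)}{\sum_mp_m^{1+z}} .
$$
The spectral sum (11) shows that $|G^m_a(\omega)|\le G^m_a(|\omega|)/\cos(\arg\omega)$, and (12) gives $\Gamma_aG_a^m(|\omega|)\le\coth|\omega|L$. Thus $y_{an}$ is analytic in the disc $|z|\le\rho$ and is bounded there by 3. Cauchy's estimate yields
$$
|\beta\,\partial_\beta y_{an}|\le9K_L . \tag{24}
$$

Next we differentiate (22), by a two-constants argument like the one used in [9]. For $L\le L'\le2L$, consider $f(z)=y_{a0}(L')-y_{a0}(L)$ at inverse temperature $\beta(1+z)$. In the disc $|z|\le\rho/2$ this function is analytic and $|f|\le6$. On the real diameter, $\tau/(1+z)\ge\tau-\frac1{12}$, so $|f|\le Cq$ there by (22).

In either half of this disc, the harmonic measure of the arc at the point $z$ is at most $4|z|/\rho$. The two-constants theorem [15] therefore gives
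$$
|f(z)|\le Cq^{\,1-4|z|/\rho}.
$$
On the circle $|z|=\rho/(4\pi\tau)$ this is at most $Ce^2q$. Cauchy's estimate on that circle gives $|f'(0)|\le C\tau K_Lq$.

We sum this bound over the lengths $L,2L,4L,\dots$. The sum converges locally uniformly in $\beta$. Hence $y_{a0}(\infty)$ is continuously differentiable, and
$$
\big|\beta\,\partial_\beta[y_{a0}(L)-y_{a0}(\infty)]\big|\le C\tau K_Lq . \tag{25}
$$

The elastic amplitude of the infinite system at energy $i\pi T$ is $\sigma_a=1-2\Gamma_aG_a(\pi T)$. Thus
$$
\mathcal A=2\sum_{a=1}^Ny_{a0}(\infty).
$$
Equation (15) gives $0\le\mathcal A\le2N$. Equations (24) and (25), taken at $\tau=1$, give the bound on $T\,d\mathcal A/dT$ in (4).

It remains to integrate (14). We write $\ln(\zeta_\infty/\zeta_L)=q\mathcal A+R$, where
$$
\begin{aligned}
R=\sum_a\int_L^\infty\! dL'\Big\{&\sum_{n\ge1}\frac{\omega_n\,y_{an}(L')}{\cosh^2\omega_nL'}
+\omega_0\Big[\frac1{\cosh^2\omega_0L'}-4e^{-2\omega_0L'}\Big]y_{a0}(L')\\
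&+4\omega_0e^{-2\omega_0L'}\big[y_{a0}(L')-y_{a0}(\infty)\big]\Big\}.
\end{aligned}
$$
Let $\tau'=L'T$. By (15) and (22), each of the three terms is at most $CTe^{-4\pi\tau'}$. By (24) and (25), the result of applying $\beta\partial_\beta$ to each is at most $CT\tau'K_{L'}e^{-4\pi\tau'}$. We may therefore differentiate under the integral, and
$$
|R|\le Cq^2,\qquad|\beta\,\partial_\beta R|\le C\tau K_Lq^2 .
$$
In particular, $F_\infty$ is differentiable. Finally,
$$
S(T,L)-S(T,\infty)=-\partial_T\big[T(q\mathcal A+R)\big].
$$
This is (3), with $r$ bounded as in (4).

As a check, the model of [4] has $\mathcal A=2\Gamma/(\Gamma+\pi T)$, which is also what one finds by expanding (7) directly. Free levels with $\Gamma_a\to\infty$ reach $\mathcal A=2N$. For given $N$ and $d$, the largest possible deviation $|S(T,L)-S(T,\infty)|$ is therefore
$$
4\pi N\tau\,e^{-2\pi\tau}\Big[1+O\Big(\frac{1+\ln d}{\tau}\Big)\Big].
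$$

For the electronic two-channel model, conformal field theory predicts $\sigma_a\to0$ at low temperature [16]. If we take this value, which is not derived here, then $\mathcal A\to8$. The leading correction is then four times that of the single Majorana level. A difference is to be expected, since the hamiltonian of [4] omits the gluing conditions between the sectors [6].

We can now generalize (1). Equations (3), (4) and (18) show that, for every impurity,
$$
S(T,L)\to\ln g\qquad\text{whenever }T\to0\text{ and }T/T_L\to\infty, \tag{26}
$$
however slowly the ratio grows.

If $g$ is not an integer, the ratio must be allowed to grow: there are arbitrarily large fixed $\tau$ for which $S(\tau/L,L)$ does not tend to $\ln g$ as $L\to\infty$. Suppose, on the contrary, that it tends to $\ln g$ for every $\tau>\tau_0$. Put $b=\beta/L$ and note that $Z_{\rm ring}$ depends only on $b$. By (20), the sums $\sum_me^{-bL(E_m-E_0)}$ are bounded uniformly in $L$ for each $b>0$.

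Along a subsequence, each ordered level $L(E_m-E_0)$ has a limit $e_m\in[0,\infty]$. The sums and their derivatives then converge to $\Phi(b)=\sum_me^{-be_m}$ and its derivative. Our assumption becomes
$$
(1-b\,\partial_b)\ln(\Phi/Z_{\rm ring})=\ln g\qquad(b<1/\tau_0).
$$
Hence $\Phi=g\,e^{cb}Z_{\rm ring}$ with some constant $c$, and by analyticity this holds for all $b>0$. As $b\to\infty$, $Z_{\rm ring}\to1$, while $\Phi$ tends to the number of vanishing $e_m$, a positive integer. So $c=0$ and $g$ is that integer, which is a contradiction.

## V. Conclusions

The cross-over at $T_L$ found in the solvable two-channel model is common to all impurities of the form (5). The free Majorana levels are extremal: no interaction can increase their finite-size free energy. Above $T_L$ the entropy is given by (3), with an error bound that involves no coupling constant. Below $T_L$ the ground-state energy and the number of low-lying states obey (19) and (20). A non-integer $g$ is recovered uniformly when $T\to0$ and $T/T_L\to\infty$, and the second condition is needed.

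The proofs use a wide flat band, antiperiodic boundary conditions and a finite impurity. They reduce the finite-size problem to two functions of the infinite system, $S(T,\infty)$ and $\mathcal A(T)$, which must still be computed for each particular model.
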